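\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\Ind{\operatorname{Ind}}
\def\Prim{\operatorname{Prim}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\Sub{\mathcal{S}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Exact multiplicities in the spectrum of a crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system. For actions which are free on $\Prim A$, Archbold and an Huef estimated the multiplicity of an induced representation $\Ind\pi$ relative to a sequence $(\Ind\pi_n)$ from below and, when $\hat A$ is Hausdorff, from above. We compute this multiplicity exactly, assuming only that $\Ind\pi$ is irreducible. We then prove an exact formula for sequences induced from arbitrary closed subgroups. It holds for every action of an amenable group, and also at any amenable stabiliser, but it can fail without amenability. For free actions we remove amenability from the known characterisations of Type I and liminal crossed products, and show that freeness on $\hat A$ is enough. We also answer two questions of Archbold and an Huef.
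\end{abstract}
\maketitle

\section{Introduction}

In this paper $\alpha$ is always a strongly continuous action of a second countable locally compact group $G$ on a separable $C^*$-algebra $A$. The group acts on representations of $A$ by $s\cdot\sigma=\sigma\circ\alpha_{s^{-1}}$, and the resulting actions on $\hat A$ and $\Prim A$ are jointly continuous. A sequence of irreducible representations can approach a limit several times over, and this is measured by the multiplicity numbers $M_L$ and $M_U$ of \cite{A,AS}. For crossed products of $C_0(X)$ by free actions, these numbers record the strength of convergence in the orbit space \cite{AD,AaH1}. There are extensions to principal groupoids \cite{HaH} and to certain non-free actions of abelian and compact groups \cite{AaH3,AaH4}. For the related problem of deciding which limits occur, see \cite{CN}. In these results the coefficient algebra is commutative.

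For non-commutative $A$ the best estimates we know are those of Archbold and an Huef \cite{AaH2}, who assume that $G$ acts freely on $\Prim A$. They show that $M_L(\Ind\pi,(\Ind\pi_n))\geq m_1+\dots+m_k$ if $k$ mutually divergent translates of $(\pi_n)$ converge to $\pi$ with multiplicities $m_1,\dots,m_k$. If $\hat A$ is Hausdorff, $G\cdot\pi$ is locally closed and $u=M_U(\pi)$ is finite, they also show that $M_L(\Ind\pi,(\Ind\pi_n))\leq\lfloor Mu\rfloor$, where $M$ bounds a ratio of Haar measures. The two estimates need not meet: in the example of \cite[\S4]{AaH2} they give $8$ and $10$.

We replace both estimates by an equality. The numbers $M_L$ and $M_U$ are the minimum and the supremum of the multiplicities $M_\omega$ along free ultrafilters $\omega$, and Theorem~\ref{thm-main} says that
\[
M_\omega(\Ind\pi,(\Ind\pi_n))=\sum_t M_\omega(\pi,(t_n\cdot\pi_n)).
\]
The sum is over sequences $t=(t_n)$ in $G$, two of which are identified when $t_n't_n^{-1}\to e$ along $\omega$. The only hypothesis is that $\Ind\pi$ is irreducible, without which the left side is not defined. We deduce a formula for $M_L$ in terms of traces integrated along orbits (Corollary~\ref{cor-trace}), the optimal bound $\lfloor M\rfloor u$ without the Hausdorff hypothesis (Corollary~\ref{cor-floor}), and a formula for $M_U(\Ind\pi)$ (Corollary~\ref{cor-MU}).

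In \S\ref{sec-sub} we allow arbitrary stabilisers. Theorem~\ref{thm-sub} computes the multiplicity of an irreducible representation $\Pi$ of $A\rtimes_\alpha G$ relative to any sequence induced from closed subgroups. It applies to every $\Pi$ when $G$ is amenable, and for general $G$ it applies when $\Pi$ is induced from an amenable stabiliser. There is no condition on $A$ or on the way the subgroups vary. Example~\ref{ex-nonamenable} shows that without amenability only one inequality survives.

In \S\ref{sec-type} we return to free actions and to the characterisations in \cite[\S3]{AaH2}. We show that freeness on $\hat A$ implies freeness on $\Prim A$, and that the criteria for $A\rtimes_\alpha G$ to be Type I or liminal hold for non-amenable groups. We also show that $A\rtimes_\alpha G$ has bounded trace exactly when $A$ has bounded trace and the action on $\hat A$ is integrable (Theorem~\ref{thm-type}). This answers the question preceding \cite[Theorem~3.13]{AaH2}. Example~\ref{ex-prescribed} answers the question at the end of \cite[\S4]{AaH2}.

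\subsection*{Notation and preliminaries}
Let $\P=\{1,2,\dots\}$. Let $\mu$ be a left Haar measure on $G$, $\Delta$ the modular function, and $\nu$ the right Haar measure $\nu(E)=\mu(E^{-1})$. Representations are non-degenerate, possibly on the zero space, and the terms of a given sequence of representations act on separable Hilbert spaces. We write $\prec$ for weak containment, and use the convention $0\cdot\infty=0$.

For a representation $\sigma$ of $A$, the representation $\Ind\sigma$ of $A\rtimes_\alpha G$ acts on $L^2(G,\H_\sigma,\nu)$ by
\begin{equation}\label{eq-kernel}
(\Ind\sigma(f)\xi)(s)=\int_G\Delta(sv^{-1})^{1/2}(s\cdot\sigma)(f(sv^{-1}))\xi(v)\,d\nu(v)
\end{equation}
for $f\in C_c(G,A)$. If $G$ acts freely on $\Prim A$, then $\Ind\pi$ is irreducible for all $\pi\in\hat A$ \cite[Proposition~1.7]{EW}. In the other direction, if $\Ind\pi$ is irreducible then $t\cdot\pi\not\simeq\pi$ for $t\neq e$. Indeed, a unitary $w$ intertwining $t\cdot\pi$ and $\pi$ would give the non-scalar operator $\xi\mapsto w\xi(\,\cdot\,t)$ in the commutant.

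We fix a free ultrafilter $\omega$ on $\P$, and say that a statement holds for \emph{almost all} $n$ if it holds on a member of $\omega$. We shall use the following diagonal principle.
\begin{itemize}
\item[(D)] Let $S_n^{(1)}\supset S_n^{(2)}\supset\cdots$ be subsets of non-empty sets $X_n$. Suppose that, for each $l$, $S_n^{(l)}\neq\emptyset$ for almost all $n$. Then there are $x_n\in X_n$ such that, for each $l$, $x_n\in S_n^{(l)}$ for almost all $n$.
\end{itemize}
To see this, choose $x_n\in S_n^{(l)}$ with $l\leq n$ as large as possible, whenever there is such an $l$.

Let $B$ be a separable $C^*$-algebra and $\pi\in\hat B$. Write $m(\pi,\sigma)\in\{0,1,\dots,\infty\}$ for the number of copies of $\pi$ in a representation $\sigma$. Given representations $\sigma_n$ on $\H_n$, the algebra $B$ acts coordinatewise on the Hilbert space ultraproduct $\H^\omega$. We write $\lim_\omega\sigma_n$ for the representation on the essential subspace $\overline{B\H^\omega}$, and define
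\[
M_\omega(\pi,(\sigma_n))=m(\pi,\textstyle\lim_\omega\sigma_n).
\]
For the constant sequence $\sigma,\sigma,\dots$ we denote this number by $[\sigma:\pi]$.

A \emph{peak element} for a pure state $\phi$ is a positive contraction $a\in B$ such that $\phi$ is the only state taking the value $1$ at $a$. If $\phi$ is associated with $\pi$, we also call $a$ a peak element for $\pi$. For a positive operator $T$ and $i\in\P$, put
\[
\kappa_i(T)=\sup_{\dim V=i}\ \min\{\langle T\xi,\xi\rangle:\xi\in V,\ \|\xi\|=1\},
\]
with $\kappa_i(T)=0$ if there is no such subspace $V$. Then $\kappa_1(T)=\|T\|$ and $|\kappa_i(T)-\kappa_i(T')|\leq\|T-T'\|$. For $r\geq0$ the spectral theorem gives
\begin{equation}\label{eq-kappa}
\kappa_i(T)>r\iff\rk\chi_{(r,\infty)}(T)\geq i,\qquad \tr\big((T-r)_+\big)=\sum_i(\kappa_i(T)-r)_+ .
\end{equation}
The next proposition is proved in the appendix.

\begin{prop}\label{prop-ultra}
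Every pure state of $B$ has a peak element. Let $a$ be a peak element for $\pi\in\hat B$, let $\sigma$ and $\sigma_n$ be representations of $B$, put $\sigma_\omega=\lim_\omega\sigma_n$, and let $i\in\P$.
\begin{enumerate}
\item For $b\in B^+$ we have $\kappa_i(\sigma_\omega(b))=\lim_\omega\kappa_i(\sigma_n(b))$ and $\tr\sigma_\omega(b)\leq\lim_\omega\tr\sigma_n(b)$.
\item We have $m(\pi,\sigma)=\dim\ker(1-\sigma(a))$, and $\pi\prec\sigma$ if and only if $\|\sigma(a)\|=1$.
\item $M_\omega(\pi,(\sigma_n))\geq i$ if and only if $\lim_\omega\kappa_i(\sigma_n(a))=1$. The same holds for $M_L$ with $\liminf$ and for $M_U$ with $\limsup$, so that $M_L=\min_\omega M_\omega$ and $M_U=\sup_\omega M_\omega$. Also $M_U(\pi)\geq i$ if and only if $\sup_{\tau\in\hat B}\kappa_i(\tau(a))=1$.
\item The number $[\sigma:\pi]$ does not depend on $\omega$, is additive over finite direct sums, and is non-zero exactly when $\pi\prec\sigma$. It is at least $m(\pi,\sigma)$, with equality if $\sigma(a)$ is compact or if $\sigma=\sigma_\omega$.
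\item If $m(\pi,\sigma_\omega)<\infty$ and $\sigma'$ is a subrepresentation of $\sigma_\omega$ containing no copy of $\pi$, then $\|\sigma'(a)\|<1$.
\end{enumerate}
\end{prop}

We also need \cite[Theorem~1]{Gli} and \cite[Theorem~24]{green} in the following form (compare \cite[Theorems~1.1 and~3.1]{AaH2}).

\begin{thm}\label{thm-GG}\textup{(Glimm and Green)}
Suppose that $A$ is Type I and $G$ acts freely on $\hat A$. Then $\hat A/G$ is $\mathrm{T}_0$ if and only if all orbits are locally closed, if and only if every orbit map $G\to G\cdot\pi$ is a homeomorphism. In that case $A\rtimes_\alpha G$ is Type I, and $\Ind$ gives a homeomorphism of $\hat A/G$ onto $(A\rtimes_\alpha G)^\wedge$.
\end{thm}

Finally, we record that
\begin{equation}\label{eq-closed}
\text{if $\hat A$ is $\mathrm{T}_1$, $\sigma\in\hat A$ and $C\subset G$ is compact, then $C\cdot\sigma$ is closed.}
\end{equation}
For if $s_l\cdot\sigma\to\sigma'$ and $s_l\to s$, then the constant sequence $\sigma=s_l^{-1}\cdot(s_l\cdot\sigma)$ converges to $s^{-1}\cdot\sigma'$, and so $\sigma'=s\cdot\sigma$.

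\section{Translated sequences and the multiplicity of $\Ind\pi$}\label{sec-free}

For sequences $t=(t_n)$ and $t'=(t_n')$ in $G$, write $t\approx t'$ if $\lim_\omega t_n't_n^{-1}=e$. Let $G_\omega$ be the set of equivalence classes. Given representations $\pi_n$ of $A$, put
\[
\pi_t=\textstyle\lim_\omega t_n\cdot\pi_n .
\]
By the strong continuity of $\alpha$, this depends only on the class of $t$. For $s\in G$ we have $\pi_{st}=s\cdot\pi_t$.

\begin{thm}\label{thm-main}
Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system, and let $\pi\in\hat A$ be such that $\Ind\pi$ is irreducible. Then for every sequence $(\pi_n)$ of representations of $A$ and every free ultrafilter $\omega$,
\begin{equation}\label{eq-main}
M_\omega(\Ind\pi,(\Ind\pi_n))=\sum_{t\in G_\omega}M_\omega(\pi,(t_n\cdot\pi_n)).
\end{equation}
The numbers $M_L(\Ind\pi,(\Ind\pi_n))$ and $M_U(\Ind\pi,(\Ind\pi_n))$ are respectively the minimum and the supremum of the right side over $\omega$.
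\end{thm}

The inequality $\geq$ contains \cite[Theorem~2.1]{AaH2}. We prove it with the vectors used there, observing that the translating sequences need only stay apart and need not diverge. The main point is the reverse inequality. For this we use the integrals
\[
T_\sigma(c)=\int_G\tr\big((s\cdot\sigma)(c)\big)\,d\nu(s)\in[0,\infty]\qquad(c\in A^+).
\]
As in \cite{AaH1,AaH2}, upper bounds come from the semicontinuity of the trace, counted with multiplicity \cite[Theorem~4.3]{AS}.

\begin{lemma}\label{lem-HS}
In the situation of Theorem~\ref{thm-main}, every $c\in A^+$ satisfies
\[
M_\omega(\Ind\pi,(\Ind\pi_n))\,T_\pi(c)\leq\textstyle\lim_\omega T_{\pi_n}(c).
\]
\end{lemma}

\begin{proof}
Choose $g\in C_c(G)$ with $\int|g|^2\,d\mu=1$, and let $f(s)=\Delta(s)^{-1/2}g(s)c^{1/2}$. By \eqref{eq-kernel}, $\Ind\sigma(f)$ has kernel $g(sv^{-1})(s\cdot\sigma)(c^{1/2})$. Computing its Hilbert--Schmidt norm, finite or not, gives
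\[
\tr\Ind\sigma(f^**f)=\int_G\int_G|g(sv^{-1})|^2\tr\big((s\cdot\sigma)(c)\big)\,d\nu(v)\,d\nu(s)=T_\sigma(c).
\]
Now apply Proposition~\ref{prop-ultra}(1) to $f^**f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The last assertion follows from \eqref{eq-main} and Proposition~\ref{prop-ultra}(3). Let $N$ be the right side of \eqref{eq-main}, and let $a$ be a peak element for a pure state $\phi$ associated with $\pi$.

We begin with the lower bound. Let $t^{(1)},\dots,t^{(k)}$ be inequivalent sequences, and let $m_j\leq m(\pi,\pi_{t^{(j)}})$ be finite. Choose a compact neighbourhood $W$ of $e$ such that $Wt_n^{(1)},\dots,Wt_n^{(k)}$ are disjoint for almost all $n$. For each $j$ and almost all $n$ there are orthonormal vectors $\xi_n^{(j,i)}$ $(1\leq i\leq m_j)$ such that the states $\phi_n^{(j,i)}=\langle(t_n^{(j)}\cdot\pi_n)(\cdot)\xi_n^{(j,i)},\xi_n^{(j,i)}\rangle$ converge to $\phi$ along $\omega$. The vectors
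\[
\eta_n^{(j,i)}=\nu(W)^{-1/2}\chi_{Wt_n^{(j)}}(\cdot)\,\xi_n^{(j,i)}
\]
are orthonormal for almost all $n$. By \eqref{eq-kernel} and the right invariance of $\nu$, the state which $\eta_n^{(j,i)}$ defines through $\Ind\pi_n$ sends $f\in C_c(G,A)$ to
\[
\nu(W)^{-1}\int_W\int_W\Delta(sv^{-1})^{1/2}\phi_n^{(j,i)}\big(\alpha_{s^{-1}}(f(sv^{-1}))\big)\,d\nu(v)\,d\nu(s).
\]
The states $\phi_n^{(j,i)}$ converge uniformly on norm-compact subsets of $A$. So the limit is the same expression with $\phi$ in place of $\phi_n^{(j,i)}$, and this is a vector state $\psi$ of $\Ind\pi$. Thus a peak element for $\psi$ fixes $m_1+\dots+m_k$ orthonormal vectors in the ultraproduct. Hence $M_\omega(\Ind\pi,(\Ind\pi_n))\geq N$.

For the upper bound we may assume $N<\infty$. Now let $t^{(1)},\dots,t^{(k)}$ represent all the classes which contribute to $N$, and let $m_1,\dots,m_k$ be their contributions. We claim that for every neighbourhood $W$ of $e$ there is $r\in(0,1)$ such that, for almost all $n$,
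\begin{equation}\label{eq-step1}
\|(s\cdot\pi_n)(a)\|\leq r\quad\text{for all }s\notin\textstyle\bigcup_jWt_n^{(j)}.
\end{equation}
If not, (D) gives a sequence $t$ with $t_n\notin\bigcup_jWt_n^{(j)}$ for almost all $n$ and $\lim_\omega\|(t_n\cdot\pi_n)(a)\|=1$. This $t$ contributes to $N$ by Proposition~\ref{prop-ultra}(3), yet it is equivalent to no $t^{(j)}$. This proves the claim.

If $N=0$, the union in \eqref{eq-step1} is empty. Then $c=(a-r)_+$ satisfies $T_{\pi_n}(c)=0$ for almost all $n$ and $T_\pi(c)>0$, so Lemma~\ref{lem-HS} finishes the proof. Assume from now on that $N>0$.

Next we claim that, for every neighbourhood $W$ of $e$,
\begin{equation}\label{eq-step2}
\sup_{s\notin W}\|(s\cdot\pi)(a)\|<1.
\end{equation}
Note that $s\cdot\pi$ is a subrepresentation of $\pi_{st^{(1)}}$, which contains only finitely many copies of $\pi$. If $s\neq e$ then $s\cdot\pi\not\simeq\pi$, so $\|(s\cdot\pi)(a)\|<1$ by Proposition~\ref{prop-ultra}(5). This norm is continuous in $s$, so it suffices to find $r'<1$ such that $Z=\{s:\|(s\cdot\pi)(a)\|>r'\}$ is relatively compact. Take $r'$ as in \eqref{eq-step1} for a compact neighbourhood $W'$. For each $s\in Z$ there is an index $j(s)$ such that $st_n^{(1)}\in W't_n^{(j(s))}$ for almost all $n$. If $j(s)=j(s')$, then $s\in W'W'^{-1}s'$. So $Z$ is covered by $k$ compact sets, and \eqref{eq-step2} follows.

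Write $\pi_{t^{(j)}}\simeq m_j\pi\oplus\sigma_j$, where $\sigma_j$ contains no copy of $\pi$. By Proposition~\ref{prop-ultra}, both $\|\sigma_j(a)\|$ and $\kappa_{m_j+1}(\pi_{t^{(j)}}(a))$ are less than $1$. So there are $r_0\in(0,1)$ and a compact neighbourhood $W$ of $e$ such that
\begin{equation}\label{eq-step3}
\|(s\cdot\sigma_j)(a)\|\leq r_0\quad\text{and}\quad\kappa_{m_j+1}\big((s\cdot\pi_{t^{(j)}})(a)\big)\leq r_0
\end{equation}
for all $s\in W$ and all $j$. Shrink $W$ so that the sets $Wt_n^{(j)}$ are disjoint for almost all $n$. Choose $r\in(r_0,1)$ which satisfies \eqref{eq-step1} and exceeds the supremum in \eqref{eq-step2}, and put $c=(a-r)_+$.

For fixed $i$ and $j$, the functions $s\mapsto\kappa_i((st_n^{(j)}\cdot\pi_n)(a))$ are equicontinuous. They therefore converge along $\omega$ to $\kappa_i((s\cdot\pi_{t^{(j)}})(a))$ uniformly on $W$. By \eqref{eq-step3}, for almost all $n$ the functions with $i>m_j$ are all less than $r$ on $W$. Hence \eqref{eq-kappa} and \eqref{eq-step3} give
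\[
\lim_\omega\tr\big((st_n^{(j)}\cdot\pi_n)(c)\big)=\tr\big((s\cdot\pi_{t^{(j)}})(c)\big)=m_j\tr\big((s\cdot\pi)(c)\big)\leq m_j,
\]
uniformly for $s\in W$. Since $(s\cdot\pi)(c)=0$ for $s\notin W$ and $\pi(c)\neq0$, we have $0<T_\pi(c)<\infty$. By \eqref{eq-step1},
\begin{equation}\label{eq-ratio}
\lim_\omega T_{\pi_n}(c)=\sum_{j=1}^k\lim_\omega\int_W\tr\big((st_n^{(j)}\cdot\pi_n)(c)\big)\,d\nu(s)=N\,T_\pi(c).
\end{equation}
Lemma~\ref{lem-HS} now gives $M_\omega(\Ind\pi,(\Ind\pi_n))\leq N$.
\end{proof}

The next two corollaries describe the multiplicities without reference to ultrafilters.

\begin{cor}\label{cor-seq}
Suppose that $\Ind\pi$ is irreducible, and let $m\in\P$. Then $M_U(\Ind\pi,(\Ind\pi_n))\geq m$ if and only if, after passing to some subsequence, there are $m_1,\dots,m_k\in\P$ with sum at least $m$, sequences $t^{(1)},\dots,t^{(k)}$ in $G$ and a neighbourhood $V$ of $e$ such that
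\begin{enumerate}
\item $t_n^{(j)}(t_n^{(i)})^{-1}\notin V$ for all $n$ and all $i\neq j$; and
\item $M_L(\pi,(t_n^{(j)}\cdot\pi_n))\geq m_j$ for all $j$.
\end{enumerate}
Moreover, $M_L(\Ind\pi,(\Ind\pi_n))\geq m$ if and only if every subsequence has a further subsequence of this kind.
\end{cor}

\begin{proof}
Suppose that the sum in \eqref{eq-main} is at least $m$ for some $\omega$. Then there are $m_j$, $t^{(j)}$ and $V$ such that (1) holds for almost all $n$ and $\lim_\omega\kappa_{m_j}((t_n^{(j)}\cdot\pi_n)(a))=1$, where $a$ is a peak element for $\pi$. Pass to a subsequence on which (1) holds and these are ordinary limits. For the converse, apply \eqref{eq-main} to an ultrafilter containing the index set of the subsequence. Finally, by Proposition~\ref{prop-ultra}(3), $M_L\geq m$ exactly when $M_U\geq m$ for every subsequence.
\end{proof}

\begin{cor}\label{cor-trace}
Suppose that $\Ind\pi$ is irreducible and $M_L(\Ind\pi,(\Ind\pi_n))\neq0$. Then
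\[
M_L(\Ind\pi,(\Ind\pi_n))=\inf_c\ \liminf_n\ \frac{\int_G\tr((s\cdot\pi_n)(c))\,d\nu(s)}{\int_G\tr((s\cdot\pi)(c))\,d\nu(s)},
\]
where $c$ runs over the elements of $A^+$ for which the denominator is finite and non-zero, and $\inf\emptyset=\infty$.
\end{cor}

\begin{proof}
For $\leq$, apply Lemma~\ref{lem-HS} with an ultrafilter which realises the lower limit. If the left side is finite, choose $\omega$ with $M_\omega=M_L$; then \eqref{eq-ratio} gives $\geq$.
\end{proof}

The hypotheses of \cite[Theorem~2.9]{AaH2} imply those of the next corollary, by Glimm's theorem applied to the orbit of $\pi$. The corollary improves the bound $\lfloor Mu\rfloor$ obtained there, and does not require $\hat A$ to be Hausdorff. Example~\ref{ex-prescribed} shows that it is sharp for all $M$ and $u$.

\begin{cor}\label{cor-floor}
Suppose that $\Ind\pi$ is irreducible, that $s\mapsto s\cdot\pi$ is a homeomorphism onto $G\cdot\pi$, and that $M_U(\pi)=u<\infty$. Then $\pi$ has a neighbourhood $V_0$ with the following property. Let $(\pi_n)\subset\hat A$ and $M\geq1$, and suppose that for some open $V$ with $\pi\in V\subset V_0$,
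\begin{equation}\label{eq-measure}
\nu(\{s:s\cdot\pi_n\in V\})\leq M\nu(\{s:s\cdot\pi\in V\})
\end{equation}
for infinitely many $n$. Then $M_L(\Ind\pi,(\Ind\pi_n))\leq\lfloor M\rfloor u$.
\end{cor}

\begin{proof}
Let $a$ be a peak element for $\pi$, so that $r=\sup_{\sigma\in\hat A}\kappa_{u+1}(\sigma(a))<1$. Choose a compact symmetric neighbourhood $W$ of $e$ with $\|(s\cdot\pi)(a)\|>r$ for $s\in W^2$. Choose $V_0$ so that $s\cdot\pi\in V_0$ implies $s\in W$. Take $\omega$ such that \eqref{eq-measure} holds for almost all $n$.

For any $t$, the projection $\chi_{(r,1]}(\pi_t(a))$ has rank at most $u$. The translates of $\pi$ are pairwise inequivalent, so
\begin{equation}\label{eq-cluster}
\sum_{s\in W^2}m(\pi,\pi_{st})=\sum_{s\in W^2}m(s^{-1}\cdot\pi,\pi_t)\leq u.
\end{equation}
Suppose that $t^{(1)},\dots,t^{(k)}$ contribute to \eqref{eq-main}, and that $t^{(j)}\not\approx st^{(i)}$ whenever $s\in W^2$ and $i\neq j$. Since $W^2$ is compact, the sets $Wt_n^{(j)}$ are disjoint for almost all $n$. Let $C$ be a compact subset of $\{s:s\cdot\pi\in V\}\subset W$. Then $\{\sigma:C\cdot\sigma\subset V\}$ is a neighbourhood of $\pi$, so it contains each $t_n^{(j)}\cdot\pi_n$ for almost all $n$. Thus the left side of \eqref{eq-measure} is at least $k\nu(C)$ for almost all $n$. By the regularity of $\nu$ we get $k\leq M$. For a maximal such family, every contributing class has the form $st^{(j)}$ with $s\in W^2$. Now \eqref{eq-main} and \eqref{eq-cluster} give the result.
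\end{proof}

The inequality $M_U(\Ind\pi)\geq M_U(\pi)$, due to Deicke and extended in \cite[Corollary~2.4]{AaH2}, can also be completed to a formula.

\begin{cor}\label{cor-MU}
Suppose that $G$ acts freely on $\Prim A$, and let $\pi\in\hat A$. Then
\[
M_U(\Ind\pi)=\sup_{(\pi_n)\subset\hat A}\ \sum_{t\in G_\omega}M_\omega(\pi,(t_n\cdot\pi_n)).
\]
\end{cor}

\begin{proof}
Let $N$ be the supremum. Theorem~\ref{thm-main} gives $M_U(\Ind\pi)\geq N$, so assume $N<\infty$. By Proposition~\ref{prop-ultra}(3) and Theorem~\ref{thm-main}, it is enough to show that all irreducible representations near $\Ind\pi$ are induced from $\hat A$.

Fix a peak element $a$ for $\pi$ and a compact symmetric neighbourhood $W$ of $e$. There is $r\in(0,1)$ such that every $\sigma\in\hat A$ has the following two properties. First, $\kappa_{N+1}(\sigma(a))\leq r$. Second, the set $Z_\sigma=\{s:\|(s\cdot\sigma)(a)\|>r\}$ does not contain $N+1$ points $s_j$ with $s_js_i^{-1}\notin W$ for $i\neq j$. Indeed, counterexamples $\pi_n$ for $r=n/(n+1)$ would give a sum larger than $N$. In particular each $Z_\sigma$ is relatively compact.

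Let $J$ be the $G$-invariant ideal generated by $(a-r)_+$. Then $\pi\in\hat J$, and $J$ is liminal by the first property. Suppose that $s_l\cdot\sigma\to\sigma'$ in $\hat J$, and choose $s\in Z_{\sigma'}$. Then $ss_l\in Z_\sigma$ eventually, so $\sigma'\in G\cdot\sigma$ by \eqref{eq-closed}. Thus the orbits in $\hat J$ are closed. By Theorem~\ref{thm-GG}, the neighbourhood $(J\rtimes_\alpha G)^\wedge$ of $\Ind\pi$ consists of induced representations.
\end{proof}

\section{Multiplicities of representations induced from subgroups}\label{sec-sub}

In this section the action is arbitrary, and $B=A\rtimes_\alpha G$. To compare representations belonging to different subgroups we use Fell's subgroup algebra \cite{fell}, with coefficients in $A$ as in \cite{E1,E2}. We first recall the facts we need.

Let $\Sub$ be the compact metrisable space of closed subgroups of $G$. The \emph{subgroup algebra} $D$ is the $C^*$-completion of the convolution algebra $C_c(\{(H,h):h\in H\in\Sub\},A)$. It is a separable $C(\Sub)$-algebra with fibre $A\rtimes_\alpha H$ over $H$. We regard representations of the fibres as representations of $D$, so that $\hat D$ is the disjoint union of the sets $(A\rtimes_\alpha H)^\wedge$. There is a strongly continuous action of $G$ on $D$ for which
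\[
s\cdot(\sigma\rtimes V)=(s\cdot\sigma)\rtimes V(s^{-1}\cdot s),
\]
a representation of $A\rtimes_\alpha sHs^{-1}$, whenever $\sigma\rtimes V$ is a representation of $A\rtimes_\alpha H$.

For a representation $\rho$ of $A\rtimes_\alpha H$, write $\Ind\rho$ for the induced representation of $B$. It carries a system of imprimitivity on $G/H$, so we can speak of vectors supported in a Borel subset of $G/H$. We have $h\cdot\rho\simeq\rho$ for $h\in H$. For $s\in G$, right translation gives an equivalence $\Ind\rho\simeq\Ind(s\cdot\rho)$, which takes the vectors supported in $CsH$ to those supported in $C(sHs^{-1})$.

Let $Y=\{(H,x):H\in\Sub,\ x\in G/H\}$, topologised as a quotient of $\Sub\times G$. The quotient map is open and $Y$ is a locally compact Hausdorff $G$-space. There is an imprimitivity bimodule between $B_Y=C_0(Y,A)\rtimes G$ and $D$ whose fibre over $H$ is Green's bimodule between $C_0(G/H,A)\rtimes G$ and $A\rtimes_\alpha H$. This is Renault's equivalence theorem \cite[\S5]{MW} for the transversal $\{(H,eH):H\in\Sub\}$ of $Y$; see also \cite{E2}. In particular, $\Ind$ preserves weak containment between families of representations of $D$.

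Our amenability hypothesis is a form of Reiter's condition on the centre of a von Neumann algebra, modelled on \cite{Ana}. By a \emph{density} we mean a compactly supported $g\in L^1(G,\mu)$ with $g\geq0$ and $\|g\|_1=1$. We write $(s\cdot g)(v)=g(s^{-1}v)$.

\begin{defn}
A representation $\Pi=\theta\rtimes U$ of $B$ is \emph{centrally amenable} if, for every unit vector $\xi$, compact $Q\subset G$ and $\epsilon>0$, there are finitely many projections $z_i$ in the centre of $\theta(A)''$ with sum $1$, and densities $g_i$, such that
\begin{equation}\label{eq-amenable}
\sum_{i,j}\|s\cdot g_i-g_j\|_1\,\|U_sz_iU_s^*z_j\xi\|^2<\epsilon\qquad(s\in Q).
\end{equation}
\end{defn}

If $G$ is amenable then every representation is centrally amenable, with the single projection $1$. Lemma~\ref{lem-centre} below deals with amenable stabilisers.

Now let $H_n\in\Sub$ and let $\rho_n$ be a representation of $A\rtimes_\alpha H_n$. For sequences in $G$, write $t\sim t'$ if there is a compact $C\subset G$ with $t_n'\in Ct_nH_n$ for almost all $n$. Let $\mathcal T$ be a set of representatives for this equivalence relation. Put
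\[
K_t=\textstyle\lim_\omega t_nH_nt_n^{-1}\in\Sub\quad\text{and}\quad\rho_t=\lim_\omega t_n\cdot\rho_n,
\]
the latter being formed as a representation of $D$. The algebra $C(\Sub)$ acts in $\rho_t$ by evaluation at $K_t$, so $\rho_t$ is a representation of $A\rtimes_\alpha K_t$.

\begin{thm}\label{thm-sub}
Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system and $\Pi$ a centrally amenable irreducible representation of $A\rtimes_\alpha G$. For any closed subgroups $H_n$ and representations $\rho_n$ of $A\rtimes_\alpha H_n$,
\begin{equation}\label{eq-sub}
M_\omega(\Pi,(\Ind\rho_n))=\sum_{t\in\mathcal T}\ \sum_{\tau\in(A\rtimes_\alpha K_t)^\wedge}M_\omega(\tau,(t_n\cdot\rho_n))\,[\Ind\tau:\Pi].
\end{equation}
The inequality $\geq$ holds for every irreducible $\Pi$.
\end{thm}

The inner sum does not depend on the choice of representative. For if $t_n'\in c_nt_nH_n$ with $\lim_\omega c_n=c$, then $\rho_{t'}\simeq c\cdot\rho_t$, and $\Ind(c\cdot\tau)\simeq\Ind\tau$. The new factor $[\Ind\tau:\Pi]$ does not involve the sequence. When $\Ind\tau$ takes values in the compact operators it is the ordinary multiplicity of $\Pi$ in $\Ind\tau$.

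A representation $\sigma$ of $A$ is \emph{homogeneous} if every ideal not contained in $\ker\sigma$ acts non-degenerately. The first part of the next lemma is a standard use of Effros's ideal centre \cite{Eff,EW}.

\begin{lemma}\label{lem-centre}
Let $S$ be the stabiliser of $P\in\Prim A$, and let $\rho=\sigma\rtimes V$ be a representation of $A\rtimes_\alpha S$ such that $\sigma$ is homogeneous with kernel $P$. Write $\Ind\rho=\theta\rtimes U$. Then the system of imprimitivity $E$ on $G/S$ takes values in the centre of $\theta(A)''$. If $S$ is amenable, then $\Ind\rho$ is centrally amenable.
\end{lemma}

\begin{proof}
For an ideal $J$ of $A$, let $O_J=\{sS:J\not\subset\alpha_s(P)\}$. By homogeneity and dominated convergence, $\theta$ takes a sequential approximate identity of $J$ to a sequence converging strongly to $E(O_J)$. So $E(O_J)$ is central in $\theta(A)''$. Countably many of the open sets $O_J$ separate the points of $G/S$, and hence generate its Borel structure. This proves the first assertion.

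Suppose that $S$ is amenable, and fix $\xi$, $Q$ and $\epsilon$. Choose a compact $F\subset G/S$ with $\|E(F)\xi\|^2>1-\epsilon$, and a compact $C\subset G$ with $F\cup Q^{-1}F\subset CS/S$. Convolving a Reiter measure on $S$ with any density gives a density $g$ such that $\|h\cdot g-g\|_1<\epsilon$ for $h\in S\cap C^{-1}QC$. Write $C$ as a union of non-empty compact sets $C_1,\dots,C_l$ such that each $C_i\cdot g$ has diameter less than $\epsilon$, and pick $g_i\in C_i\cdot g$. Partition $CS/S$ into Borel sets $F_i\subset C_iS/S$. Let $F_0$ be the complement of $CS/S$, let $g_0=g$, and put $z_i=E(F_i)$.

If $s\in Q$ and $F$ meets $sF_i\cap F_j$, then $i,j\geq1$ and $scS=c'S$ for some $c\in C_i$ and $c'\in C_j$. Then $c'^{-1}sc\in S\cap C^{-1}QC$, so $\|s\cdot g_i-g_j\|_1<3\epsilon$. Hence the sum in \eqref{eq-amenable} is at most $3\epsilon+2\epsilon$.
\end{proof}

If $A$ is Type I and the orbits in $\hat A$ are locally closed, then every irreducible representation of $B$ has the form in Lemma~\ref{lem-centre} \cite[Theorem~24]{green}. If the stabilisers are also amenable, Theorem~\ref{thm-sub} therefore applies to every point and every sequence in $\hat B$.

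We turn to the proof of the theorem. Splitting a sequence into translated pieces and a remainder is the idea of concentration-compactness \cite{Lions}. Our treatment of the remainder adapts operator norm localisation \cite{CTWY} and the Lindner--Seidel theorem on limit operators \cite{LS}. An extra difficulty here is that the amenability is available only in the limit representation.

Let $\Ind\rho_n=\theta_n\rtimes U_n$ act on $\K_n$, with system of imprimitivity $E_n$ on $X_n=G/H_n$. Elements $a\in A$, $s\in G$ and $b\in B$ act coordinatewise on the ultraproduct $\K^\omega$, and we denote these operators by $a$, $u_s$ and $b$. For a sequence $t$, consider the vectors $(\xi_n)\in\K^\omega$ for which there is a compact $C\subset G$ such that each $\xi_n$ is supported in $Ct_nH_n$. Let $\LL_t$ be the closure of this subspace.

\begin{lemma}\label{lem-pieces}
The subspaces $\LL_t$ $(t\in\mathcal T)$ are mutually orthogonal and $B$-invariant. The representation of $B$ on $\overline{B\LL_t}$ is equivalent to $\Ind\rho_t$.
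\end{lemma}

\begin{proof}
If $t\not\sim t'$ and $C$ is compact, then $Ct_nH_n$ and $Ct_n'H_n$ are disjoint for almost all $n$. This gives the orthogonality. Invariance holds because $f\in C_c(G,A)$ only enlarges $C$ to $(\supp f)C$.

For the last assertion, replace $\rho_n$ by $t_n\cdot\rho_n$ and assume $t_n=e$. The images of the sets $\Sub\times C$ are cofinal among the compact subsets of $Y$. Hence $\LL_t=\overline{C_0(Y)\K^\omega}$, and so $\overline{B\LL_t}=\overline{B_Y\K^\omega}$. Let $L$ be the linking algebra of the imprimitivity bimodule, with corners $pLp=B_Y$ and $qLq=D$. Each $\rho_n$ extends to a representation $\Lambda_n$ of $L$ on $\K_n\oplus\H_{\rho_n}$. Since $pL=\overline{B_YL}$ and $qL=\overline{DL}$, the two corners of $\lim_\omega\Lambda_n$ are the representation of $B_Y$ on $\overline{B_Y\K^\omega}$ and the representation $\rho_t$ of $D$. These therefore correspond under the Morita equivalence. Now restrict to $B$.
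\end{proof}

\begin{lemma}\label{lem-local}
Let $\Pi=\theta\rtimes U$ be irreducible and centrally amenable, with peak element $b$. Let $\xi=(\xi_n)\in\K^\omega$ be a unit vector with $b\xi=\xi$, and let $0<\delta<1$. Then there are a compact $C\subset G$ and Borel sets $Y_n\subset X_n$ such that
\begin{enumerate}
\item $\lim_\omega\|E_n(X_n\setminus Y_n)\xi_n\|^2\leq\delta$; and
\item for every $x\in Y_n$ there is a unit vector $\zeta\in\K_n$, supported in $Cx$, with $\langle\Ind\rho_n(b)\zeta,\zeta\rangle>1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact neighbourhood $V$ of $e$. Partition $X_n$ into Borel sets $X_{n,d}$ $(d\in\P)$, possibly empty, with $X_{n,d}\subset Vx_{n,d}$ for some $x_{n,d}\in X_n$. For a density $g$ put
\[
g_{n,d}(x)=\int_Gg(s)\chi_{X_{n,d}}(s^{-1}x)\,d\mu(s).
\]
Then $\sum_dg_{n,d}=1$, so $R_n^g\zeta=(E_n(g_{n,d}^{1/2})\zeta)_d$ defines an isometry of $\K_n$ into $\tilde\K_n=\ell^2(\P,\K_n)$. Let all operators on $\K_n$ act diagonally on $\tilde\K_n$. Then $R_n^g$ commutes with $\theta_n$ and $E_n$, and
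\begin{equation}\label{eq-R}
U_n(s)R_n^gU_n(s)^*=R_n^{s\cdot g},\qquad\|R_n^g-R_n^{g'}\|^2\leq\|g-g'\|_1 .
\end{equation}
The inequality follows from $|x^{1/2}-y^{1/2}|^2\leq|x-y|$. Let $R^g:\K^\omega\to\tilde\K^\omega$ be the ultraproduct of the $R_n^g$.

Since $b\xi=\xi$, we may identify $\overline{B\xi}$ with $\H_\Pi$. If $T$ and $T'$ are bounded maps from $\H_\Pi$ into the same one of our ultraproducts, and both commute with $A$, then $T'^*T\in\theta(A)'$. Therefore
\begin{equation}\label{eq-orth}
Tz\H_\Pi\perp T'z'\H_\Pi\quad\text{for orthogonal central projections }z,z'\in\theta(A)''.
\end{equation}

Choose $f\in C_c(G,A)$ with $\|b-f\|<\delta^2/3$, and then $\epsilon>0$ with $\|f\|_1\epsilon^{1/2}<\delta^2/3$. Take $z_i$ and $g_i$ as in \eqref{eq-amenable} for a compact symmetric set $Q\supset\supp f$. Put
\[
R=\sum_iR^{g_i}z_i:\H_\Pi\to\tilde\K^\omega\quad\text{and}\quad\eta=R\xi.
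\]
The map $R$ commutes with $A$, and it is an isometry by \eqref{eq-orth}. By \eqref{eq-R},
\[
u_sRU_s^*-R=\sum_{i,j}(R^{s\cdot g_i}-R^{g_j})U_sz_iU_s^*z_j .
\]
So \eqref{eq-amenable}, \eqref{eq-R} and \eqref{eq-orth} give $\|(u_sRU_s^*-R)\xi\|^2<\epsilon$ for $s\in Q$. As $Q$ is symmetric, $\|u_s\eta-RU_s\xi\|<\epsilon^{1/2}$ for $s\in Q$.

By Kadison's transitivity theorem, $z_i\xi=b_i\xi$ for some $b_i\in B$. Represent $\eta$ by
\[
\eta_n=\sum_iR_n^{g_i}\Ind\rho_n(b_i)\xi_n=(\eta_{n,d})_d .
\]
The maps $s\mapsto U_n(s)\eta_n$ are equicontinuous, by \eqref{eq-R} and the norm continuity of translation in $L^1(G)$ and in $B$. Integration thus commutes with the ultraproduct, so that $f\eta=\int_Gf(s)u_s\eta\,d\mu(s)$. Hence $\|f\eta-Rf\xi\|\leq\|f\|_1\epsilon^{1/2}$, and therefore $\|b\eta-\eta\|<\delta^2$.

For fixed $n$, call $d$ \emph{good} if $\langle\Ind\rho_n(b)\eta_{n,d},\eta_{n,d}\rangle>(1-\delta)\|\eta_{n,d}\|^2$, and \emph{bad} otherwise. Since $0\leq b\leq1$,
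\[
\delta\lim_\omega\sum_{d\text{ bad}}\|\eta_{n,d}\|^2\leq\langle\eta-b\eta,\eta\rangle<\delta^2 .
\]
Each $\eta_{n,d}$ is supported in $C_0x_{n,d}$, where $C_0=\bigcup_i(\supp g_i)V$. Put $Y_n=\bigcup_{d\text{ good}}C_0x_{n,d}$ and $C=C_0C_0^{-1}$. Then (2) holds, with $\zeta$ a multiple of some good $\eta_{n,d}$.

Let $p$ be the projection $(E_n(X_n\setminus Y_n))_n$, acting on either ultraproduct. It commutes with $A$ and with each $R^g$. Using \eqref{eq-orth} twice,
\[
\|p\xi\|^2=\sum_i\|pz_i\xi\|^2=\sum_i\|pR^{g_i}z_i\xi\|^2=\|p\eta\|^2\leq\lim_\omega\sum_{d\text{ bad}}\|\eta_{n,d}\|^2\leq\delta .
\]
This is (1).
\end{proof}

\begin{lemma}\label{lem-sum}
For every $\Pi\in\hat B$ we have $M_\omega(\Pi,(\Ind\rho_n))\geq\sum_{t\in\mathcal T}[\Ind\rho_t:\Pi]$. Equality holds if $\Pi$ is centrally amenable.
\end{lemma}

\begin{proof}
The inequality follows from Lemma~\ref{lem-pieces} and Proposition~\ref{prop-ultra}(4). Suppose that $\Pi$ is centrally amenable and that the sum is finite. Let $t^{(1)},\dots,t^{(k)}$ (possibly none) give its non-zero terms, and let $b$ be a peak element for $\Pi$. By Proposition~\ref{prop-ultra}(2) and (4), it suffices to show that $b$ fixes no unit vector $\xi$ orthogonal to all the $\LL_{t^{(j)}}$.

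Suppose that $\xi$ is such a vector. Let $C_l$ and $Y_n^{(l)}$ be given by Lemma~\ref{lem-local} for $\delta=2^{-l-1}$. Let $(Q_l)$ be an increasing sequence of compact sets whose interiors cover $G$, and put
\[
S_n^{(l)}=\big(Y_n^{(1)}\cap\dots\cap Y_n^{(l)}\big)\setminus\textstyle\bigcup_jQ_lt_n^{(j)}H_n .
\]
Since $\xi\perp\LL_{t^{(j)}}$, we have $\lim_\omega\|E_n(Q_lt_n^{(j)}H_n)\xi_n\|=0$. Thus $\lim_\omega\|E_n(S_n^{(l)})\xi_n\|^2\geq1/2$, and $S_n^{(l)}\neq\emptyset$ for almost all $n$. By (D) there is a sequence $t$ such that, for each $l$, $t_nH_n\in S_n^{(l)}$ for almost all $n$. Then $t\not\sim t^{(j)}$ for all $j$. On the other hand, Lemma~\ref{lem-local}(2) gives unit vectors $\zeta_l\in\LL_t$ with $\langle b\zeta_l,\zeta_l\rangle\to1$. So $\Pi\prec\Ind\rho_t$, and the class of $t$ gives a further non-zero term. This is a contradiction.
\end{proof}

It remains to replace $\rho_t$ by its irreducible subrepresentations.

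\begin{lemma}\label{lem-irred}
Let $\Pi\in\hat B$ be centrally amenable, and let $\rho$ be a representation of some $A\rtimes_\alpha K$ with $\Pi\prec\Ind\rho$. Then there is $\tau\in\hat D$ such that $\tau\prec\{s\cdot\rho:s\in G\}$ and $\Pi\prec\Ind\tau$.
\end{lemma}

\begin{proof}
Let $b$ be a peak element for $\Pi$. Call a closed $G$-invariant set $F\subset\hat D$ \emph{large} if $\sup_{\tau\in F}\|\Ind\tau(b)\|=1$. The support $F_0$ of $\{s\cdot\rho:s\in G\}$ is large, because $\Ind$ preserves weak containment.

Let $F_1\supset F_2\supset\cdots$ be large, and choose $\tau_n\in F_n$ with $\|\Ind\tau_n(b)\|\to1$. Applying Lemma~\ref{lem-sum} to $(\tau_n)$ gives a sequence $t$ with $\Pi\prec\Ind(\lim_\omega t_n\cdot\tau_n)$. The support of $\lim_\omega t_n\cdot\tau_n$ lies in every $F_l$, so $\bigcap_lF_l$ is large. Since $\hat D$ is second countable, it follows that the intersection of any chain of large sets is large. By Zorn's lemma there is a minimal large set $F\subset F_0$.

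By minimality, $F$ is not the union of two proper closed invariant subsets. So every non-empty relatively open invariant subset of $F$ is dense. As $F$ is a second countable Baire space, it contains a dense orbit $G\cdot\tau$. Then $\Ind\tau'\prec\Ind\tau$ for all $\tau'\in F$, whence $\|\Ind\tau(b)\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
By Proposition~\ref{prop-ultra}(4), the inner sum in \eqref{eq-sub} is at most $[\Ind\rho_t:\Pi]$. So Lemma~\ref{lem-sum} gives the inequality $\geq$.

Suppose that $\Pi$ is centrally amenable and that the right side of \eqref{eq-sub} is finite. Let $t^{(1)},\dots,t^{(k)}$ be the elements of $\mathcal T$ which contribute to it. Fix any $t\in\mathcal T$ and write $\rho_t=\rho'\oplus\rho''$, where $\rho'$ is the sum of the isotypic components of those $\tau$ with $\Pi\prec\Ind\tau$. Then $\rho'$ is a finite sum of irreducible representations, and $[\Ind\rho':\Pi]$ equals the inner sum. By Lemma~\ref{lem-sum}, it remains to show that $\Pi\not\prec\Ind\rho''$.

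Suppose otherwise. Lemma~\ref{lem-irred} gives $\tau\in\hat D$ with $\Pi\prec\Ind\tau$ such that, for a peak element $a\in D$ for $\tau$, the continuous function
\[
h(sK_t)=\|(s\cdot\rho'')(a)\|
\]
on $G/K_t$ has supremum $1$. We show that this supremum is attained.

Any sequence $t'$ with $\lim_\omega\|(t_n'\cdot\rho_n)(a)\|=1$ satisfies $m(\tau,\rho_{t'})\geq1$, and so is equivalent to some $t^{(j)}$. By (D), there are therefore a compact $Q\subset G$ and $r<1$ such that, for almost all $n$,
\[
\|(s\cdot\rho_n)(a)\|\leq r\quad\text{for all }s\notin\textstyle\bigcup_jQt_n^{(j)}H_n .
\]
So if $h(sK_t)>r$, there is $j(s)$ with $st_n\in Qt_n^{(j(s))}H_n$ for almost all $n$. If $j(s)=j(s')$, the compact set $s'^{-1}QQ^{-1}s$ meets $t_nH_nt_n^{-1}$ for almost all $n$. It then meets $K_t$, so $s\in QQ^{-1}s'K_t$. Thus $\{h>r\}$ is relatively compact, and $h(sK_t)=1$ for some $s$.

Now $\tau'=s^{-1}\cdot\tau$ is weakly contained in $\rho''$, and $\Pi\prec\Ind\tau'$. The latter implies that $m(\tau',\rho_t)$ is finite and that $\rho''$ contains no copy of $\tau'$. This contradicts Proposition~\ref{prop-ultra}(5).
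\end{proof}

\section{Type I properties of $A\rtimes_\alpha G$ without amenability}\label{sec-type}

For actions which are free on $\Prim A$, Archbold and an Huef proved parts (1) and (2) of the next theorem when $G$ is amenable \cite[Theorem~3.4]{AaH2}. Building on \cite{AD}, they also proved that $A\rtimes_\alpha G$ has bounded trace if and only if $A$ has bounded trace, the action on $\hat A$ is integrable, and the orbits are locally closed \cite[Theorem~3.12]{AaH2}. They asked whether the third condition follows from the first two. Here \emph{integrable} means that $\sup_{\sigma\in N}\nu(\{s:s\cdot\sigma\in N\})<\infty$ for every compact $N\subset\hat A$.

\begin{thm}\label{thm-type}
Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system in which $G$ acts freely on $\hat A$.
\begin{enumerate}
\item $A\rtimes_\alpha G$ is Type I exactly when $A$ is Type I and all orbits in $\hat A$ are locally closed.
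\item $A\rtimes_\alpha G$ is liminal exactly when $A$ is liminal and all orbits in $\hat A$ are closed.
\item $A\rtimes_\alpha G$ has bounded trace exactly when $A$ has bounded trace and $G$ acts integrably on $\hat A$.
\end{enumerate}
\end{thm}

It is remarked in \cite[\S1]{AaH2} that freeness on $\hat A$ was not known to make $\Ind\pi$ irreducible. The next proposition shows that it does. Consequently Corollary~\ref{cor-MU}, and the continuous-trace and Fell criteria of \cite[Theorems~3.9 and~3.10]{AaH2}, also hold under this hypothesis. The proof produces a covariant irreducible representation. Such representations are familiar from the work of Bratteli, Elliott, Evans and Kishimoto \cite{BEEK}; we include a direct argument for the case we need.

\begin{prop}\label{prop-free}
If $G$ acts freely on $\hat A$, then it acts freely on $\Prim A$.
\end{prop}

\begin{proof}
Suppose that $s$ fixes $P\in\Prim A$, and give $\Gamma=\langle s\rangle$ the discrete topology. Replace $A$ by $A/P$, so that $A$ has a faithful irreducible representation $\pi$ and $\Gamma$ acts freely on $\hat A$. It suffices to show that $\Gamma$ has a fixed point in $\hat A$. If $\pi(A)$ contains a non-zero compact operator, then $\pi$ is the only faithful element of $\hat A$, and so is fixed. Assume that it contains none.

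Let $B=A\rtimes_\alpha\Gamma$ and $\Pi=\Ind\pi$, which is faithful because $\Gamma$ is amenable. The translates of $\pi$ are inequivalent, so $\Pi(A)''=\ell^\infty(\Gamma,B(\H_\pi))$ and $\Pi$ is irreducible. Hence the vector states of $\Pi$ are dense in the Baire space $P(B)$ of pure states. For unitaries $v,w$ in the unitisation $\tilde B$ and $\epsilon>0$, consider the open set
\[
O(v,w,\epsilon)=\{\psi\in P(B):\operatorname{Re}\psi(w^*av)>1-\epsilon\text{ for some }a\in A\text{ with }\|a\|\leq1\}.
\]
We claim that it is dense.

Let $\psi$ be the state given by a unit vector $\xi\in\ell^2(\Gamma,\H_\pi)$. For a non-empty finite $F\subset\Gamma$ put $\pi_F=\bigoplus_{t\in F}t\cdot\pi$. The formula $(J\zeta)(x)=|F|^{-1/2}(\zeta(xt))_{t\in F}$ defines an isometry which intertwines $\Pi$ and $\Ind\pi_F$, and
\[
\|(J\zeta)(x)\|^2=\sum_{y\in\Gamma}\|\zeta(y)\|^2\,|F|^{-1}\chi_{yF^{-1}}(x).
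\]
For a fixed unit vector $\zeta$, the $\ell^1$-distance from this function to $|F|^{-1}\chi_{F^{-1}}$ tends to $0$ as $F^{-1}$ runs through a F\o lner sequence. So we can choose $F$ such that
\[
\sum_x\|(J\Pi(v)\xi)(x)\|\,\|(J\Pi(w)\xi)(x)\|>1-\epsilon .
\]
Both $\pi$ and $\pi_F$ are faithful, and their ranges contain no non-zero compact operators. By Voiculescu's theorem \cite{V} there are unitaries $V_k:\H_{\pi_F}\to\H_\pi$ with $\|V_k\pi_F(a)-\pi(a)V_k\|\to0$ for all $a\in A$. Put $\xi_k=(1\otimes V_k)J\xi$. Then
\[
\|\Pi(b)\xi_k-(1\otimes V_k)J\Pi(b)\xi\|\to0\qquad(b\in\tilde B);
\]
this holds on $C_c(\Gamma,A)$ by dominated convergence, and extends by density. So the states $\psi_k$ given by $\xi_k$ converge to $\psi$, and for large $k$
\[
\sum_x\|(\Pi(v)\xi_k)(x)\|\,\|(\Pi(w)\xi_k)(x)\|>1-\epsilon .
\]
The left side equals $\langle T\Pi(v)\xi_k,\Pi(w)\xi_k\rangle$ for some contraction $T\in\ell^\infty(\Gamma,B(\H_\pi))$. By Kaplansky's density theorem, $\psi_k\in O(v,w,\epsilon)$. This proves the claim.

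By Baire's theorem, some $\psi\in P(B)$ lies in $O(v,w,1/l)$ for all $l$ and all $v,w$ in a countable dense set of unitaries. Let $\theta\rtimes U$ be its GNS representation. The unitary group of $\tilde B$ acts transitively on the unit sphere of this representation. So $\sup_{\|a\|\leq1}\operatorname{Re}\langle\theta(a)\zeta,\zeta'\rangle=1$ for all unit vectors $\zeta$ and $\zeta'$. Thus $\theta$ is irreducible, and by covariance its class is fixed by $\Gamma$.
\end{proof}

\begin{lemma}\label{lem-inj}
Suppose that $G$ acts freely on $\Prim A$. If $\pi,\sigma\in\hat A$ and $\Ind\pi\simeq\Ind\sigma$, then $\sigma\in G\cdot\pi$.
\end{lemma}

\begin{proof}
Push the system of imprimitivity of $\Ind\pi$ forward to the standard Borel space $\Prim A$ along the injection $s\mapsto s\cdot\ker\pi$. The resulting spectral measure is concentrated on the Borel set $G\cdot\ker\pi$. By the proof of Lemma~\ref{lem-centre}, its values on open sets are the projections onto the essential subspaces of the ideals of $A$. It is therefore a unitary invariant of $\Ind\pi$, and so $G\cdot\ker\pi=G\cdot\ker\sigma$.

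After translating $\sigma$ we may assume that $\ker\pi=\ker\sigma$. Then $\pi\oplus\sigma$ is homogeneous. By Lemma~\ref{lem-centre} applied to $\pi\oplus\sigma$, a unitary intertwining $\Ind\pi$ and $\Ind\sigma$ also intertwines their systems of imprimitivity. The imprimitivity theorem now gives $\pi\simeq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-type}]
By Proposition~\ref{prop-free} the action on $\Prim A$ is free, so $\Ind\pi$ is irreducible for all $\pi\in\hat A$.

(1) Sufficiency is part of Theorem~\ref{thm-GG}. Suppose that $A\rtimes_\alpha G$ is Type I, and that $\pi,\sigma\in\hat A$ have the same orbit closure. Then $\Ind\pi$ and $\Ind\sigma$ have the same kernel, and hence are equivalent. By Lemma~\ref{lem-inj}, $\sigma=s\cdot\pi$ for some $s$. Thus $\hat A/G$ is $\mathrm{T}_0$. If $\ker\pi=\ker\sigma$, then this $s$ fixes $\ker\pi$, so $s=e$ and $\sigma=\pi$. The irreducible representations of the separable algebra $A$ are thus determined by their kernels, so $A$ is Type I. The orbits are locally closed by Theorem~\ref{thm-GG}.

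(2) By (1) and Theorem~\ref{thm-GG}, either condition implies that both algebras are Type I, that the orbits are homeomorphic to $G$, and that $(A\rtimes_\alpha G)^\wedge\simeq\hat A/G$. So $A\rtimes_\alpha G$ is liminal exactly when the orbits are closed. In that case the points of $\hat A$ are closed too, and $A$ is liminal.

(3) By \cite[Theorem~3.12]{AaH2}, quoted above, it suffices to show that the orbits are closed when $A$ has bounded trace and the action is integrable. Suppose that $s_l\cdot\pi\to\sigma$, and let $N$ be a compact neighbourhood of $\sigma$. Integrability, applied to $N\cup\{\pi\}$, shows that the open set $Z=\{s:s\cdot\pi\in\operatorname{Int}N\}$ has finite measure. By joint continuity there is a compact neighbourhood $W$ of $e$ with $Ws_l\subset Z$ for all large $l$. If $(s_l)$ were not relatively compact, infinitely many of the sets $Ws_l$ would be pairwise disjoint, which is impossible. So $(s_l)$ lies in a compact set. Since $A$ is liminal, \eqref{eq-closed} gives $\sigma\in G\cdot\pi$.
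\end{proof}

\section{Two examples}

The first example realises all possible data in \cite[Theorem~2.1]{AaH2}. It also shows that Corollary~\ref{cor-floor} is sharp, and that sequences at bounded distance from each other must be counted separately in \eqref{eq-main}.

\begin{example}\label{ex-prescribed}
Let $m_1,\dots,m_k\in\P$ have sum $d$, and let $p_1,\dots,p_k\in M_d(\C)$ be mutually orthogonal projections of these ranks. Given real sequences $t^{(1)},\dots,t^{(k)}$, define homomorphisms $\iota_n:C_0(\R)\to C_0(\R,M_d(\C))$ by
\[
\iota_n(f)(x)=\sum_jf(x-t_n^{(j)})p_j .
\]
Let $A$ consist of all $(f,f_1,f_2,\dots)$ with $f\in C_0(\R)$, $f_n\in C_0(\R,M_d(\C))$ and $\|f_n-\iota_n(f)\|\to0$. The $\iota_n$ commute with translation, so translation gives a strongly continuous action of $G=\R$ on $A$. Let $\pi$ and $\pi_n$ send an element of $A$ to $f(0)$ and $f_n(0)$ respectively. Then $\hat A$ is the union of the orbits of $\pi$ and the $\pi_n$, and the action on $\hat A$ is free. For any sequence $t$,
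\[
\pi_t\simeq\bigoplus_jm_j\,(x_j\cdot\pi),\qquad x_j=\textstyle\lim_\omega(t_n-t_n^{(j)}),
\]
where the terms with $x_j=\pm\infty$ are omitted. By Theorem~\ref{thm-main}, the upper and lower multiplicities of $\Ind\pi$ relative to $(\Ind\pi_n)$ both equal $d$.

First take $t_n^{(j)}=jn$. These sequences diverge from one another, and the upper and lower multiplicities of $\pi$ relative to $(t_n^{(j)}\cdot\pi_n)$ both equal $m_j$. So $k$ and $m_1,\dots,m_k$ can be prescribed freely, as was asked in \cite[\S4]{AaH2}. The same computation shows that the ultraproduct of any sequence in $\hat A$ is a multiple of one irreducible representation, with multiplicity at most $\max_jm_j$. Hence $\hat A$ is Hausdorff and $M_U(\pi)=\max_jm_j$. The sets
\[
V=\{s\cdot\pi:|s|<\epsilon\}\cup\{s\cdot\pi_n:n\geq n_0,\ |s-jn|<\epsilon\text{ for some }j\leq k\}
\]
with $\epsilon<1/2$ form a base of open neighbourhoods of $\pi$. They satisfy \eqref{eq-measure} for all $M\geq k$. Taking $k=\lfloor M\rfloor$ and every $m_j=u$ gives equality in Corollary~\ref{cor-floor}.

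Now take $t_n^{(j)}=j$. Then $t_n\cdot\pi_n\to\pi$ forces $(t_n)$ to be bounded, so no two such sequences diverge from one another. The lower bound of \cite[Theorem~2.1]{AaH2} is only $\max_jm_j$, but the multiplicity is still $d$.
\end{example}

The second example shows that the amenability hypothesis in Theorem~\ref{thm-sub} cannot be omitted. It uses the same phenomenon as the counterexamples of Higson, Lafforgue and Skandalis \cite{HLS}.

\begin{example}\label{ex-nonamenable}
Let $G$ be a countable, residually finite, non-amenable group. Let $(H_n)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Let $X$ be the one-point compactification of $\bigsqcup_nG/H_n$, and let $A=C(X)$. Write $\epsilon_x$ for evaluation at $x$, and put
\[
\rho_n=\epsilon_{eH_n}\rtimes1_{H_n}\quad\text{and}\quad\Pi=\epsilon_\infty\rtimes1_G.
\]
Then $\Ind\rho_n$ acts irreducibly on $\ell^2(G/H_n)$, and the states given by the constant unit vectors converge to $\Pi$. So the left side of \eqref{eq-sub} is at least $1$. On the other hand, $K_t=\{e\}$ and $\rho_t=\epsilon_\infty$ for every $t$. The unitary part of $\Ind\epsilon_\infty$ is the regular representation of $G$, which does not weakly contain $1_G$. So the right side of \eqref{eq-sub} is $0$.

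Thus, for a countable residually finite group $G$, the formula \eqref{eq-sub} holds for all systems, sequences and limits if and only if $G$ is amenable.
\end{example}

\appendix
\section{Relative multiplicity and ultraproducts}

We recall the definitions from \cite{A,AS}. Let $\phi$ be a pure state associated with $\pi\in\hat B$, and let $\mathcal N$ be a weak$^*$ neighbourhood of $0$ in $B^*$. Let $d(\sigma,\phi,\mathcal N)$ be the supremum of the sizes of the finite orthonormal sets in $\H_\sigma$ whose vector states all lie in $\phi+\mathcal N$. Then
\[
M_L(\pi,(\sigma_n))=\inf_{\mathcal N}\liminf_nd(\sigma_n,\phi,\mathcal N).
\]
The number $M_U(\pi,(\sigma_n))$ is defined with $\limsup$, and $M_U(\pi)$ with the supremum over all $\sigma\in\hat B$. The relative definitions also make sense for reducible $\sigma_n$. The existence of peak elements goes back to Aarnes and Kadison \cite{AK}.

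\begin{proof}[Proof of Proposition~\ref{prop-ultra}]
Let $L=\{x:\phi(x^*x)=0\}$, so that $\ker\phi=L+L^*$. Let $h$ be a strictly positive contraction in $L\cap L^*$. By Kadison's transitivity theorem there is a positive contraction $c\in B$ with $\phi(c)=1$. Put $a=c^{1/2}(1-h)c^{1/2}$, so that $\phi(a)=1$. If $\psi$ is a state with $\psi(a)=1$, then $\psi(c)=1$, and hence $\psi(h)=0$. So $\psi$ vanishes on $L\cap L^*$, and therefore on $L+L^*$. Thus $\psi=\phi$, and $a$ is a peak element. From now on $a$ is any peak element for $\phi$.

(1) By the Gram--Schmidt process, the orthonormal $i$-tuples in $\H^\omega$ are exactly those represented by $i$-tuples which are orthonormal for almost all $n$. The corresponding $i\times i$ matrices of $b$ converge along $\omega$. Hence the value of $\kappa_i$ at the operator $b$ on $\H^\omega$ is $\lim_\omega\kappa_i(\sigma_n(b))$. When this is positive, the supremum defining it is attained, as one sees by taking tuples which are optimal to within $1/n$. Passing to the essential subspace does not change $\kappa_i$, by \eqref{eq-kappa}. The trace inequality follows by considering partial sums in \eqref{eq-kappa} with $r=0$.

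(2) A unit vector is fixed by $\sigma(a)$ exactly when its vector state is $\phi$. Such a vector generates a copy of $\pi$, and each copy of $\pi$ contains just one such vector up to scalars. Next, $\|\sigma(a)\|=1$ exactly when some state vanishing on $\ker\sigma$ takes the value $1$ at $a$. This says that $\phi$ vanishes on $\ker\sigma$, that is, $\pi\prec\sigma$.

(3) The statement about $M_\omega$ follows from (2) and the attainment of the supremum in (1). Given $\mathcal N$, weak$^*$ compactness provides $r<1$ such that every state $\psi$ with $\psi(a)>r$ lies in $\phi+\mathcal N$. So $\kappa_i(\sigma(a))>r$ implies $d(\sigma,\phi,\mathcal N)\geq i$. Conversely, let $\mathcal N=\{\psi:|\psi(a)|<\epsilon\}$ and suppose that $d(\sigma,\phi,\mathcal N)\geq i$. Then the compression of $1-\sigma(a)$ to some $i$-dimensional subspace is positive with trace less than $i\epsilon$. Hence $\kappa_i(\sigma(a))>1-i\epsilon$. The statements about $M_L$ and $M_U$ follow from these two implications.

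(4) By (3) and \eqref{eq-kappa},
\[
[\sigma:\pi]=\#\{i:\kappa_i(\sigma(a))=1\}=\lim_{r\uparrow1}\rk\chi_{(r,1]}(\sigma(a)).
\]
All the assertions follow from this and (1)--(3).

(5) Put $m=m(\pi,\sigma_\omega)$. The space of $\sigma'$ is orthogonal to the $\pi$-isotypic subspace, so (4) gives $m=[\sigma_\omega:\pi]\geq m+[\sigma':\pi]$. Thus $[\sigma':\pi]=0$, and $\|\sigma'(a)\|<1$.
\end{proof}

\end{document}
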